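\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=5pt}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\st}{\mathbin{\cdot_{\mathrm{st}}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}

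\begin{document}

\title{A tropical Poincaré-Hopf theorem for arbitrary linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compute the tropical intersection product of any number of matroid fans inside a given matroid fan. Its degree is $1-\chi(P)$ for an explicit poset $P$ of common flats, and each of its weights is a product of such numbers. This solves a problem of François and Rau and contains Rau's tropical Poincaré-Hopf theorem as the case of two copies of the diagonal. We deduce an index formula for tropical linear spaces and an excess intersection formula on smooth tropical varieties. We also give a signed fan displacement rule for arbitrary cycles in a matroid fan.
\end{abstract}

\section{Introduction}

On a compact manifold, the Poincaré-Hopf theorem identifies one particular intersection number, the self-intersection of the diagonal, with an Euler characteristic. Rau \cite{RauPH} found a tropical counterpart: if $M$ is a loopless matroid of rank $n+1$ with projective matroid fan $\Sigma_M$, then the diagonal $\Delta\subset\Sigma_M\times\Sigma_M$ satisfies
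\begin{equation}\label{eq:rau}
 \deg\Delta^2=(-1)^n\beta(M).
\end{equation}
We show that \emph{every} intersection number of linear subspaces of a matroid fan is given by an Euler characteristic.

The linear subspaces of $\Sigma_M$ are the matroid fans $\Sigma_N\subset\Sigma_M$ on the same ground set $E$. They correspond to the loopless quotients $N$ of $M$. Given such quotients $N_1,\dots,N_k$, let $\LL$ be the set of their common flats, and put
\begin{equation}\label{eq:r}
 r=\rk_{N_1}+\dots+\rk_{N_k}-(k-1)\rk_M .
\end{equation}
The expected dimension of the intersection is $d=r(E)-1$. For $F\subsetneq G$ in $\LL$ we consider the poset
\[
 P(F,G)=\{H\in\LL : F\subsetneq H\subsetneq G,\ r(H)\le r(F)\}.
\]
We write $\chi(P)$ for the Euler characteristic of the order complex of a poset $P$, so that $\chi(\emptyset)=0$.

\begin{theorem}[Local intersection formula]\label{thm:main}
Let $N_1,\dots,N_k$ be loopless quotients of a loopless matroid $M$, with $d\ge0$. Then their intersection product in $\Sigma_M$ has degree
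\begin{equation}\label{eq:degree}
 \deg(\Sigma_{N_1}\cdots\Sigma_{N_k})=1-\chi(P(\emptyset,E)).
\end{equation}
The product is supported on the cones of the chains $\emptyset=F_0\subsetneq\dots\subsetneq F_{d+1}=E$ in $\LL$ with $r(F_j)=j$ for all $j$, and the weight of such a cone is
\begin{equation}\label{eq:weight}
 \prod_{j=0}^d\bigl(1-\chi(P(F_j,F_{j+1}))\bigr).
\end{equation}
\end{theorem}

The product is that of Shaw \cite{Sha} and François and Rau \cite{FR}. For $d>0$, the degree is taken after intersecting with $d$ standard hyperplanes. François and Rau raised the problem of describing $\Sigma_{N_1}\cdot\Sigma_{N_2}$ in terms of matroids \cite[Remark 4.9]{FR}. The answer was known when $\Sigma_M$ is a vector space, by work of Speyer \cite{Spe}, and for curves in a plane \cite{Sha}. Equation \eqref{eq:rau} is another special case. There $P(\emptyset,E)$ consists of the non-empty flats avoiding a fixed element (Example \ref{ex:diagonal}).

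The sign in \eqref{eq:rau} depends only on the dimension. This is particular to the diagonal, since the topology in Theorem \ref{thm:main} is unrestricted even for self-intersections.

\begin{theorem}\label{thm:universal}
For every finite simplicial complex $K$ there are $M$ and $N=N_1=N_2$ with $d=0$ such that $P(\emptyset,E)$ is the poset of non-empty faces of $K$. In particular, $\deg\Sigma_N^2=1-\chi(K)$.
\end{theorem}

The number $1-\chi$ is also the form taken by the Poincaré-Hopf index in piecewise linear Morse theory \cite{Ban}. Indeed, all the local multiplicities of an intersection of tropical linear spaces are indices of a single function.

\begin{theorem}[Index formula]\label{thm:index}
Let $A_1,\dots,A_k$ be tropical linear spaces contained in a tropical linear space $L$, with codimensions adding up to $\dim L$. Let $C=A_1\cap\dots\cap A_k$, and let $\Phi$ be the piecewise linear function \eqref{eq:Phi} formed from the Plücker vectors. Then in $L$ we have
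\[
 A_1\cdots A_k=\sum_{x\in C}\ind_x(\Phi|_C)\cdot x .
\]
\end{theorem}

Rau's global theorem can be stated as $\Delta^2=\csm_0(X)$, in terms of the CSM cycles of \cite{LRS,LRS2}. We extend it to all clean intersections, as in the classical excess intersection formula \cite[Section 6.3]{Ful}. The definitions are given in Section \ref{sec:excess}.

\begin{theorem}[Global excess formula]\label{thm:excess}
Let $X$ be a smooth tropical variety without points of higher sedentarity. Let $A_1,\dots,A_k$ be submanifolds meeting cleanly in $C$, and put $d=\dim X-\sum_i\codim A_i$. Then
\[
 A_1\cdots A_k=\left\{\frac{\csm(C)\cdot(\csm(X)|_C)^{k-1}}{\csm(A_1)|_C\cdots\csm(A_k)|_C}\right\}_d
\]
as tropical cycles, where $\{\ \}_d$ denotes the part of dimension $d$.
\end{theorem}

When $k=2$ and $A_1=A_2$ has codimension one, this is the adjunction formula of López de Medrano, Rincón and Shaw \cite{LRS2} for varieties without boundary.

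For non-linear cycles, lattice indices must enter the answer: two straight lines in $\R^2$ can meet in a single point of multiplicity $2$. Our method still gives a closed formula. For cycles $A,B\subset\Sigma_M$ with preimages $A',B'\subset\R^E$, put $A*B=(A'\times B')/\R\one$. Let $\pi$ be the projection to the first factor.

\begin{theorem}[Signed displacement rule]\label{thm:displacement}
Let $D_M\subset\R^{E\sqcup E}/\R\one$ be the fan of Definition \ref{def:signed}, all of whose weights are $\pm1$. For any two tropical cycles $A,B$ in $\Sigma_M$,
\[
 A\cdot B=\pi_*\bigl(D_M\st(A*B)\bigr),
\]
where $\st$ is the ordinary stable intersection in the vector space $\R^{E\sqcup E}/\R\one$.
\end{theorem}

\begin{remark}
Like \cite{RauPH}, we start from the rational functions of \cite{FR} which cut out a quotient. Instead of computing successive divisors, we regard these functions as members of a family indexed by the filters of subsets of $E$. Both sides of our formula satisfy inclusion-exclusion in each filter. This reduces the problem to principal filters, where the intersection numbers are given by the dragon Hall-Rado theorem of Backman, Eur and Simpson \cite{BES}.
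\end{remark}

\begin{remark}
Equation \eqref{eq:rau} has been developed in other directions. Berget, Eur, Spink and Tseng \cite{BEST} explain the realizable case by logarithmic geometry. Ardila-Mantilla, Eur and Penaguiao \cite{AEP} obtain $\beta(M)$ as a stable intersection number. Rau \cite{RauLH} replaces one copy of $\Delta$ by the graph of a matroid automorphism. Theorem \ref{thm:main} recovers his intersection number when the automorphism fixes an element. Other graphs are covered here only by Theorem \ref{thm:displacement}. We do not treat points of higher sedentarity.
\end{remark}

\section{Quotients as complete intersections}

In this section we introduce the rational functions attached to filters, and we use them to rewrite the product in Theorem \ref{thm:main}.

\subsection{Preliminaries}

We use the max-convention, and $\subset$ allows equality. For $S\subset E$, let $v_S=-\sum_{i\in S}e_i$. A \emph{chain of length $l$} is a sequence of subsets
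\[
 \FF=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{l+1}=E).
\]
It defines the cone $\sigma_\FF\subset\R^E/\R\one$ spanned by $v_{F_1},\dots,v_{F_l}$. These cones form the braid fan. The \emph{blocks} of $\FF$ are the sets $E_j=F_{j+1}\setminus F_j$ for $0\le j\le l$. For a matroid $M$ on $E$, we write $M^j=M|F_{j+1}/F_j$ for its minor on $E_j$.

If $M$ is loopless, the fan $\Sigma_M$ consists of the cones of chains of flats, with weight $1$ on each facet \cite{AK}. Thus $x\in\Sigma_M$ if and only if all sublevel sets $\{i:x_i\le t\}$ are flats. A matroid $N$ on $E$ is a \emph{quotient} of $M$ if every flat of $N$ is a flat of $M$. This holds if and only if $\rk_M-\rk_N$ is monotone, that is, weakly increasing under inclusion \cite[Section 3]{FR}.

We use the following facts from tropical intersection theory.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The divisor $\varphi\cdot Z$ of a rational function on a cycle is additive in $\varphi$ and in $Z$. It depends only on the restriction of $\varphi$ to $Z$, and it vanishes if $\varphi$ is linear. The operators $Z\mapsto\varphi\cdot Z$ commute \cite{AR}.
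\item\label{I2} Taking divisors is compatible with passing to the star at a point, with dividing by a lineality space along which $\varphi$ is constant, and with taking the cartesian product with another cycle \cite{AR,RauMod}.
\item\label{I3} The product of cycles in $\Sigma_M$ is commutative and associative, and $A\cdot B$ is supported on $A\cap B$. If $A=\varphi_1\cdots\varphi_s\cdot\Sigma_M$, then $A\cdot B=\varphi_1\cdots\varphi_s\cdot B$. The product is local and extends to smooth tropical varieties \cite[Theorem 4.5, Sections 5 and 6]{FR}. In a vector space it is the stable intersection \cite{RauMod,JY}.
\end{enumerate}

For a finite poset $P$ we abbreviate
\[
 \iota(P)=1-\chi(P)=\sum_{\gamma}(-1)^{|\gamma|},
\]
where $\gamma$ runs through the totally ordered subsets of $P$, including the empty one. If $\mu$ is the Möbius function of $P$ with a least element $\hat0$ adjoined, Hall's theorem gives
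\begin{equation}\label{eq:hall}
 \iota(P)=\sum_{F\in P\cup\{\hat0\}}\mu(\hat0,F).
\end{equation}
If $P$ has a least or a greatest element, then $\iota(P)=0$. If $f\colon P\to P$ is order-preserving and $f(S)\ge S$ for all $S$, then $P$ is homotopy equivalent to $f(P)$ \cite[Corollary 10.12]{Bjo}. In this case
\begin{equation}\label{eq:retract}
 \iota(P)=\iota(f(P)).
\end{equation}

\subsection{Filters and their rational functions}

\begin{definition}
A \emph{filter} on $E$ is a family $U$ of subsets which is closed under taking supersets, with $E\in U$ and $\emptyset\notin U$. It is \emph{principal} if it has only one minimal member. We denote its indicator function by $\delta_U$, and we set
\[
 g_U(x)=\min\bigl\{t:\{i:x_i\le t\}\in U\bigr\}=\min_{S\in U}\max_{i\in S}x_i .
\]
\end{definition}

On each cone of the braid fan, $g_U$ is a coordinate function, and $g_U(v_S)=-\delta_U(S)$. Hence the restriction of $g_U$ to $\Sigma_M$ depends only on which flats of $M$ belong to $U$. After subtracting a coordinate, $g_U$ descends to $\R^E/\R\one$. By \ref{I1} the choice of coordinate does not affect divisors, so we simply write $g_U\cdot Z$.

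Since $g_{U\cup V}=\min(g_U,g_V)$ and $g_{U\cap V}=\max(g_U,g_V)$, we have
\begin{equation}\label{eq:valuation}
 g_U+g_V=g_{U\cup V}+g_{U\cap V}.
\end{equation}

\subsection{Cutting out quotients}

A monotone function $h\colon2^E\to\Z$ with $h(\emptyset)=0$ has the \emph{level filters} $\{h\ge i\}$, for $1\le i\le h(E)$. Their indicator functions add up to $h$. In this language, the construction of \cite[Corollary 3.6 and Proposition 3.10]{FR} reads as follows (see also \cite[Section 2.2]{RauPH}).

\begin{proposition}[François-Rau]\label{prop:FR}
Let $N$ be a loopless quotient of $M$, and let $U_1,\dots,U_s$ be the level filters of $\rk_M-\rk_N$. Then $\Sigma_N=g_{U_1}\cdots g_{U_s}\cdot\Sigma_M$.
\end{proposition}

Return to the setting of Theorem \ref{thm:main}. Let $U_1,\dots,U_s$ be the combined list of the level filters of $\rk_M-\rk_{N_i}$ for $i=2,\dots,k$. By \ref{I3},
\begin{equation}\label{eq:rewrite}
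 \Sigma_{N_1}\cdots\Sigma_{N_k}=g_{U_1}\cdots g_{U_s}\cdot\Sigma_{N_1},
 \qquad r=\rk_{N_1}-\sum_{i=1}^s\delta_{U_i}.
\end{equation}
It will be convenient to work with all subsets of $E$ and to pass to flats at the end. For any function $r\colon2^E\to\Z$ and any $F\subsetneq G$, put
\[
 B_r(F,G)=\{S: F\subsetneq S\subsetneq G,\ r(S)\le r(F)\}.
\]

\begin{lemma}\label{lem:closure}
Let $\cl$ be a closure operator on $E$ such that $r(\cl S)\le r(S)$ for all $S$. Let $F\subsetneq G$ be closed sets with $r(F)<r(G)$. Then $\iota(B_r(F,G))$ does not change when we keep only the closed sets in $B_r(F,G)$.
\end{lemma}

\begin{proof}
For $S\in B_r(F,G)$ we have $\cl S\subset G$ and $r(\cl S)\le r(F)<r(G)$. Hence $\cl S\in B_r(F,G)$, and \eqref{eq:retract} applies.
\end{proof}

The set $\LL$ of common flats contains $\emptyset$ and $E$ and is closed under intersection. Let $\cl_\LL$ be its closure operator.

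\begin{lemma}\label{lem:common}
The function \eqref{eq:r} satisfies $r(\cl_\LL S)\le r(S)$ for all $S$. For $F\in\LL$ and $e\notin F$ we have $r(\cl_\LL(F\cup e))\le r(F)+1$. In particular, $r(G)\le r(F)+1$ whenever $G$ covers $F$ in $\LL$.
\end{lemma}

\begin{proof}
For each $i$ we can write
\[
 r=\rk_{N_i}-\sum_{i'\ne i}(\rk_M-\rk_{N_{i'}}),
\]
and the subtracted sum is monotone. So taking the closure in $N_i$ does not increase $r$, and adding one element increases $r$ by at most $1$. Since $\cl_\LL$ is obtained by repeatedly taking closures in the $N_i$, the claims follow.
\end{proof}

\section{The local intersection formula}

We now describe all the cycles that can be cut out of a matroid fan by the functions $g_U$.

\begin{proposition}\label{prop:filters}
Let $N$ be a loopless matroid of rank $n+1$, and let $U_1,\dots,U_s$ be filters with $s\le n$. Put $d=n-s$ and $r=\rk_N-\sum_i\delta_{U_i}$. Then $g_{U_1}\cdots g_{U_s}\cdot\Sigma_N$ is supported on the cones of the chains of flats $\FF$ of length $d$ with $r(F_j)=j$ for all $j$. The weight of such a cone is
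\[
 \prod_{j=0}^d\iota(B_r(F_j,F_{j+1})).
\]
In particular, the cycle depends on the filters only through $\sum_i\delta_{U_i}$.
\end{proposition}

We first derive the main theorem and compare it with \eqref{eq:rau}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:filters} to \eqref{eq:rewrite}. By \ref{I3} the product lies in every $\Sigma_{N_i}$, so only chains in $\LL$ occur. Lemmas \ref{lem:closure} and \ref{lem:common} let us replace $B_r(F_j,F_{j+1})$ by $P(F_j,F_{j+1})$. This proves \eqref{eq:weight}.

The standard hyperplane is the divisor of $\max_i x_i=g_{\{E\}}$. To compute the degree we therefore add $d$ copies of the filter $\{E\}$ to the list. This changes $r$ only at $E$, so the degree is $\iota(B_r(\emptyset,E))$. By the same two lemmas, it equals $\iota(P(\emptyset,E))$.
\end{proof}

\begin{example}\label{ex:diagonal}
Let $M$ have rank $n+1$, and fix $0\in E$. By \cite[Section 2]{RauPH}, the product $\Sigma_M\times\Sigma_M$ is the fan of the parallel connection of two copies of $M$ along $0$. The diagonal is the fan of a quotient whose flats are the pairs $(F,F)$, for $F$ a flat of $M$. Such a pair has rank $\rk F$ in the quotient. In the parallel connection it has rank $2\rk F$ if $0\notin F$, and $2\rk F-1$ otherwise. So for two copies of the diagonal, $r(F,F)$ is $0$ if $0\notin F$ and $1$ otherwise. Equations \eqref{eq:degree} and \eqref{eq:hall} give
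\[
 \deg\Delta^2=\sum_{0\notin F}\mu(\emptyset,F),
\]
which is a standard expression for $(-1)^n\beta(M)$.

Replacing one copy of $\Delta$ by the graph of an automorphism $\psi$ of $M$ with $\psi(0)=0$ gives the same sum, taken in the lattice of $\psi$-invariant flats. By Weisner's theorem, this is the number found in \cite{RauLH}.
\end{example}

We prove Proposition \ref{prop:filters} first for $d=0$. In this case $r(\emptyset)=0$ and $r(E)=1$, so the claim is
\begin{equation}\label{eq:zero}
 \deg(g_{U_1}\cdots g_{U_n}\cdot\Sigma_N)=\iota(B),\qquad B=\{S\ne\emptyset:r(S)\le0\}.
\end{equation}

\begin{lemma}\label{lem:principal}
Equation \eqref{eq:zero} holds if all the filters are principal.
\end{lemma}

\begin{proof}
We first show that the degree is $1$ if $B=\emptyset$ and $0$ otherwise. This is the dragon Hall-Rado theorem of \cite{BES}, and we recall its proof by induction on $n$. For $n=0$, the fan is a point and $B$ is empty. Let $n\ge1$, and let $T$ be the minimal member of $U_n$.

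If $\rk_N T=1$, the coordinates indexed by $T$ agree on $\Sigma_N$. Then $g_{U_n}$ is linear there and the degree is $0$. On the other hand, $T\in B$.

If $\rk_NT\ge2$, let $N'$ be the principal truncation of $N$ along $T$. It is the loopless quotient in which the rank of $S$ drops by one if $T\subset\cl_N S$ and is unchanged otherwise. On flats of $N$ we have $\rk_N-\rk_{N'}=\delta_{U_n}$. Hence $g_{U_n}\cdot\Sigma_N=\Sigma_{N'}$ by Proposition \ref{prop:FR}. Let $r'$ and $B'$ be the function and the poset for $N'$ and $U_1,\dots,U_{n-1}$. For every $S$ we have
\[
 r(\cl_NS)=r'(\cl_NS)\le r'(S)\le r(S).
\]
So $B$ is empty if and only if $B'$ is, which completes the induction.

It remains to show that $\iota(B)=0$ when $B\ne\emptyset$. The indicator function of a principal filter is supermodular, so $r$ is submodular. Choose $R\in B$ with $r(R)$ minimal. As $r\ge0$ outside $B$, the set $R$ minimises $r$ over all subsets of $E$. For $S\in B$ we obtain
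\[
 r(S\cup R)\le r(S)+r(R)-r(S\cap R)\le r(S)\le0 .
\]
Thus $S\mapsto S\cup R$ maps $B$ to itself. Its image has the least element $R$, so $\iota(B)=0$ by \eqref{eq:retract}.
\end{proof}

\begin{lemma}\label{lem:zero}
Equation \eqref{eq:zero} holds for arbitrary filters.
\end{lemma}

\begin{proof}
Fix $U_2,\dots,U_n$, and regard each side of \eqref{eq:zero} as a function $w(U)$ of $U=U_1$. We claim that both sides satisfy
\begin{equation}\label{eq:inclexcl}
 w(V\cup W)=w(V)+w(W)-w(V\cap W).
\end{equation}
For the left side this follows from \eqref{eq:valuation}.

For the right side, put $r_0=\rk_N-\sum_{i\ge2}\delta_{U_i}$, and let $\gamma$ be a totally ordered family of non-empty sets. If $r_0\ge2$ somewhere on $\gamma$, then $\gamma$ is never contained in $B$. If $r_0\le0$ on all of $\gamma$, then it is always contained in $B$. In the remaining case, let $S$ be the smallest member of $\gamma$ with $r_0(S)=1$. Since $U$ is a filter, $\gamma\subset B$ if and only if $S\in U$. Summing over $\gamma$, we find
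\[
 \iota(B)=a+\sum_S a_S\,\delta_U(S)
\]
with integers $a$ and $a_S$ independent of $U$. This implies \eqref{eq:inclexcl}.

Now use induction on $\sum_i|U_i|$. By Lemma \ref{lem:principal} and symmetry, we may assume that $U_1$ is not principal. Let $T$ be a minimal member of $U_1$, let $V$ be the filter of supersets of $T$, and let $W=U_1\setminus\{T\}$. Then $U_1=V\cup W$, and the three filters $V$, $W$ and $V\cap W$ are strictly smaller than $U_1$. The lemma follows from \eqref{eq:inclexcl}.
\end{proof}

To pass to higher dimensions, we localise at a cone $\sigma_\FF$. For a filter $U$ there is a unique $j$ with $F_j\notin U$ and $F_{j+1}\in U$. We say that $U$ \emph{belongs to the block} $E_j$. It induces the filter $\bar U=\{S\subset E_j:F_j\cup S\in U\}$ on that block.

\begin{lemma}\label{lem:local}
In the setting of Proposition \ref{prop:filters}, let $\FF$ be a chain of flats of length $d$. Let $I_j$ be the set of $i$ such that $U_i$ belongs to $E_j$. The weight of $\sigma_\FF$ in $g_{U_1}\cdots g_{U_s}\cdot\Sigma_N$ is
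\[
 \prod_{j=0}^d\deg\Bigl(\prod_{i\in I_j}g_{\bar U_i}\cdot\Sigma_{N^j}\Bigr)
\]
if $|I_j|=\dim\Sigma_{N^j}$ for all $j$, and it is zero otherwise.
\end{lemma}

\begin{proof}
Let $x\in\R^E$ represent a point in the relative interior of $\sigma_\FF$. It is constant on the blocks, with values $t_0<\dots<t_d$. For small $y\in\R^E$, the sublevel sets of $x+y$ are the sets $F_j\cup S$, where $S$ is a sublevel set of $y|_{E_j}$. Hence $x+y$ lies in $\Sigma_N$ if and only if each $y|_{E_j}$ lies in $\Sigma_{N^j}$. Moreover,
\[
 g_{U_i}(x+y)=t_j+g_{\bar U_i}(y|_{E_j})\qquad\text{for }i\in I_j .
\]
So the star of $\Sigma_N$ at $x$, modulo the span of $\sigma_\FF$, is $\prod_j\Sigma_{N^j}$. Up to affine functions, each $g_{U_i}$ is pulled back from one factor. By \ref{I2}, the weight is the degree of the cartesian product of the cycles $\prod_{i\in I_j}g_{\bar U_i}\cdot\Sigma_{N^j}$.

Finally, $\sum_j|I_j|=s=\sum_j\dim\Sigma_{N^j}$. If the terms of these two sums differ, then some factor is cut by more functions than its dimension, and the product vanishes.
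\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filters}]
All the functions are linear on the cones of $\Sigma_N$, so the product is supported on cones $\sigma_\FF$ of dimension $d$. For $S\subset E_j$ we have
\[
 \rk_{N^j}(S)-\sum_{i\in I_j}\delta_{\bar U_i}(S)=r(F_j\cup S)-r(F_j).
\]
Taking $S=E_j$, we see that $|I_j|=\dim\Sigma_{N^j}$ if and only if $r(F_{j+1})-r(F_j)=1$. In that case Lemma \ref{lem:zero} identifies the $j$-th factor in Lemma \ref{lem:local} with $\iota(B_r(F_j,F_{j+1}))$.
\end{proof}

We end the section with the two extremes of Theorem \ref{thm:main}. For proper intersections the posets are empty, whereas for self-intersections their topology is arbitrary.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, every maximal cone of $\bigcap_i\Sigma_{N_i}$ has dimension at least $d$. If the intersection has dimension $d$, then it is a matroid fan and equals $\Sigma_{N_1}\cdots\Sigma_{N_k}$.
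\end{corollary}

\begin{proof}
By Lemma \ref{lem:common}, every maximal chain in $\LL$ has at least $d+1$ steps. If all have exactly $d+1$ steps, then $r$ increases by $1$ at each cover, and every maximal chain has weight $1$ in \eqref{eq:weight}. The same lemma then shows that $\cl_\LL(F\cup e)$ covers $F$ for each $F\in\LL$ and $e\notin F$. Hence $\LL$ satisfies the flat axioms of a matroid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Regard $K$ as a family of subsets of $I=\{1,\dots,m\}$ with $\emptyset\in K$ and $I\notin K$, enlarging $I$ if necessary. Let $\varepsilon(J)$ be $0$ for $J\in K$ and $1$ otherwise. Put
\[
 q(J)=|J|(2m-|J|),\qquad q'=2q-\varepsilon .
\]
Adding an element increases $q$ by at least $1$, so $q$, $q'-q$ and $q'$ are monotone. For distinct $a,b\notin J$, the difference $q(J\cup a\cup b)-q(J\cup a)-q(J\cup b)+q(J)$ is $-2$. The same difference for $\varepsilon$ has absolute value at most $2$. Hence $q$ and $q'$ are submodular.

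Let $E$ be the disjoint union of sets $Y_1,\dots,Y_m$ of size $2m^2+1$, and write $Y_J=\bigcup_{a\in J}Y_a$. The usual construction of a matroid from a submodular function \cite[Section 11.1]{Oxl} gives loopless matroids with
\[
 \rk_N(S)=\min_J\bigl(q(J)+|S\setminus Y_J|\bigr),\qquad
 \rk_M(S)=\min_J\bigl(q'(J)+|S\setminus Y_J|\bigr).
\]
Let $S\subset T$. Choose $J_1$ attaining the minimum for $\rk_N(S)$ and $J_2$ attaining it for $\rk_M(T)$. We have
\begin{align*}
 q'(J_1\cap J_2)+q(J_1\cup J_2)&\le q'(J_2)+q(J_1),\\
 |S\setminus Y_{J_1\cap J_2}|+|T\setminus Y_{J_1\cup J_2}|&\le|T\setminus Y_{J_2}|+|S\setminus Y_{J_1}|.
\end{align*}
The first inequality holds because $q'-q$ is monotone and $q$ is submodular, and the second because $S\subset T$. Adding them gives $\rk_M(S)+\rk_N(T)\le\rk_M(T)+\rk_N(S)$. So $N$ is a quotient of $M$.

Since the sets $Y_a$ are large, $Y_J$ has rank $q(J)$ in $N$ and rank $q'(J)$ in $M$. It is a flat of $N$ because $q$ is strictly increasing. Thus $r=2\rk_N-\rk_M$ satisfies $r(Y_J)=\varepsilon(J)$, and in particular $d=0$.

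Now let $F$ be any flat of $N$, and let $J$ attain the minimum for $\rk_N(F)$. Then $\rk_N(F\cup Y_J)\le\rk_N(F)$, so $Y_J\subset F$. Using the same $J$ to bound $\rk_M(F)$ gives
\[
 r(F)\ge\varepsilon(J)+|F\setminus Y_J|.
\]
Therefore $r(F)\le0$ if and only if $F=Y_J$ with $J\in K$.
\end{proof}

\section{Global formulas and arbitrary cycles}

In this section we prove Theorems \ref{thm:index}, \ref{thm:excess} and \ref{thm:displacement}, beginning in each case with the definitions omitted from the introduction.

\subsection{The index formula for tropical linear spaces}

Let $p$ be a valuated matroid on $E$ whose underlying matroid is loopless, and let $L\subset\R^E/\R\one$ be its tropical linear space. For $x\in\R^E$, put
\[
 \rho_L(x)=\max_{I}\Bigl(p(I)-\sum_{i\in I}x_i\Bigr),
\]
where $I$ runs through the bases. The bases attaining the maximum form a matroid $M_{L,x}$. The point $x$ lies in $L$ if and only if $M_{L,x}$ is loopless, and then the star of $L$ at $x$ is the fan of $M_{L,x}$ \cite{Spe}. In particular, $L$ is a smooth tropical variety.

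In the setting of Theorem \ref{thm:index}, we define
\begin{equation}\label{eq:Phi}
 \Phi(x)=\rho_{A_1}(x)+\dots+\rho_{A_k}(x)-(k-1)\rho_L(x)+\frac1{|E|}\sum_{i\in E}x_i .
\end{equation}
We have $\rho_L(x+t\one)=\rho_L(x)-t(\dim L+1)$, and likewise for the $A_i$. So the assumption on the codimensions makes $\Phi$ a function on $\R^E/\R\one$.

For $x\in C$, the \emph{lower link} $\Lambda_x$ is the part of the link of $x$ in $C$ consisting of the directions in which $\Phi$ does not increase. As in \cite{Ban}, the \emph{index} is $\ind_x(\Phi|_C)=1-\chi(\Lambda_x)$.

\begin{proof}[Proof of Theorem \ref{thm:index}]
The product is supported on $C$. Fix $x\in C$, and put $M=M_{L,x}$ and $N_i=M_{A_i,x}$. Since $A_i\subset L$, each $N_i$ is a quotient of $M$. By locality and Theorem \ref{thm:main}, the multiplicity of $x$ is $1-\chi(P(\emptyset,E))$.

The link of $x$ in $C$ is the order complex of $\LL\setminus\{\emptyset,E\}$. For small $y$, the difference $\rho_L(x+y)-\rho_L(x)$ is the maximum of $-\sum_{i\in I}y_i$ over the bases $I$ of $M$. By the greedy algorithm, this maximum is linear on the braid cones, and its value at $v_S$ is $\rk_M(S)$. The same holds for each $A_i$. So the directional derivative $\Phi_x$ is linear on the braid cones, with
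\[
 \Phi_x(v_F)=r(F)-|F|/|E| .
\]
For $F\in\LL\setminus\{\emptyset,E\}$, this value is negative if $F\in P(\emptyset,E)$ and positive otherwise. In each simplex, we shrink the barycentric coordinates of the positive vertices to zero. This is a deformation retraction of $\Lambda_x$ onto the order complex of $P(\emptyset,E)$, and the theorem follows.
\end{proof}

\subsection{The global excess formula}\label{sec:excess}

A smooth tropical variety $X$ without points of higher sedentarity is locally isomorphic to a matroid fan. Following \cite{LRS2}, a \emph{submanifold} is a subcycle $A$ such that, near each of its points, some chart identifies $A\subset X$ with $\Sigma_N\subset\Sigma_M$ for a quotient $N$ of $M$.

\begin{definition}
Submanifolds $A_1,\dots,A_k$ \emph{meet cleanly} in $C=\bigcap_iA_i$ if, near each point of $C$, a single chart identifies $X$, all the $A_i$ and the set $C$ with matroid fans on a common ground set.
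\end{definition}

We treat the connected components of $C$ separately, so we may assume that $C$ is pure-dimensional. Its cycles then form a graded ring with unit $C$.

Recall that a loopless matroid $N$ of rank $m$ has beta invariant $\beta(N)=(-1)^m\sum_F\mu(\emptyset,F)\rk_N F$, where $F$ runs through the flats. The total CSM cycle $\csm(\Sigma_N)$ of \cite{LRS} gives the cone of a chain of flats $\FF$, of any length, the weight
\[
 \prod_j(-1)^{\rk N^j-1}\beta(N^j).
\]
These cycles do not depend on the chart, so they define $\csm(X)$ \cite[Section 3]{LRS2}. Its top-dimensional part is $X$.

We write $Z|_C$ for the pull-back along the inclusion of $C$ into a smooth variety, as defined in \cite[Section 8]{FR}. We need only that it is local and that
\begin{equation}\label{eq:pullback}
 (\varphi_1\cdots\varphi_s\cdot X)|_C=\varphi_1\cdots\varphi_s\cdot C .
\end{equation}
In particular, $\csm(A_i)|_C$ has top-dimensional part $C$ and is therefore invertible.

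For a monotone function $h\colon2^E\to\Z$ with $h(\emptyset)=0$, consider the operator
\[
 c(h)=\prod_{i=1}^{h(E)}\bigl(1+g_{\{h\ge i\}}\bigr).
\]
Its action on cycles in $\Sigma_N$ depends only on the values of $h$ on the flats of $N$. Part (b) of the next lemma is a form of the description of CSM cycles by tautological classes in \cite{BEST}. A related formula appears in \cite{RauLH}.

\begin{lemma}\label{lem:chern}
Let $N$ be a loopless matroid.
\begin{enumerate}
\item We have $c(h+h')=c(h)c(h')$ on the span of all cycles of the form $g_{U_1}\cdots g_{U_s}\cdot\Sigma_N$.
\item We have $c(\rk_N)\cdot\Sigma_N=\csm(\Sigma_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the span in (a) we have
\[
 (1+g_U)(1+g_V)=(1+g_{U\cup V})(1+g_{U\cap V}).
\]
Indeed, the linear terms agree by \eqref{eq:valuation}, and the quadratic terms agree by the last sentence of Proposition \ref{prop:filters}. Start with the level filters of $h$ and $h'$, and repeatedly replace two incomparable filters by their union and intersection. This preserves $\sum\delta_U$ and strictly increases $\sum|U|^2$. So it ends with a nested family, which must consist of the level filters of $h+h'$. This proves (a).

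For (b), fix a chain of flats $\FF$. The level filters of $\rk_N$ which belong to $E_j$ induce the level filters of $\rk_{N^j}$. By Lemma \ref{lem:local}, a monomial in $c(\rk_N)$ contributes to the weight of $\sigma_\FF$ only if it omits exactly one filter from each block. The weight is therefore a product over the blocks, and it suffices to treat the chain $\emptyset\subsetneq E$.

Let $m$ be the rank of $N$. If we omit the filter $\{\rk_N\ge i\}$, the function $r$ in \eqref{eq:zero} is the indicator function of that filter. By Lemma \ref{lem:closure} and \eqref{eq:hall}, the weight is
\[
 \sum_{i=1}^m\ \sum_{\rk_N F<i}\mu(\emptyset,F)=\sum_F\mu(\emptyset,F)(m-\rk_NF)=(-1)^{m-1}\beta(N),
\]
where the last step uses $\sum_F\mu(\emptyset,F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Both sides vanish if $d<0$, so let $d\ge0$. Both sides are local and supported on $C$. We may therefore assume that $X=\Sigma_M$, $A_i=\Sigma_{N_i}$ and $C=\Sigma_{N_0}$. Then $\LL$ is the lattice of flats of $N_0$. Define
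\[
 h(S)=\rk_{N_0}(S)-r(\cl_\LL S).
\]
Along a cover in $\LL$, the rank in $N_0$ increases by exactly $1$, while $r$ increases by at most $1$ by Lemma \ref{lem:common}. Hence $h$ is monotone. Moreover $h(\emptyset)=0$ and $h(E)=\dim C-d$. On $\LL$ we have
\[
 h+\rk_{N_1}+\dots+\rk_{N_k}=\rk_{N_0}+(k-1)\rk_M .
\]
By Lemma \ref{lem:chern}(b), \eqref{eq:pullback} and \ref{I3}, multiplication by $\csm(X)|_C$ is the operator $c(\rk_M)$, and likewise for the $A_i$ and for $C$. Lemma \ref{lem:chern}(a) now shows that the fraction in the theorem equals $c(h)\cdot C$. Its part of dimension $d$ is
\[
 g_{\{h\ge1\}}\cdots g_{\{h\ge h(E)\}}\cdot\Sigma_{N_0}.
\]
Proposition \ref{prop:filters} computes this cycle from the function $\rk_{N_0}-h=r\circ\cl_\LL$, which agrees with $r$ on $\LL$. By Lemma \ref{lem:closure}, its weights are those of \eqref{eq:weight}. So it equals $A_1\cdots A_k$ by Theorem \ref{thm:main}.
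\end{proof}

\begin{remark}
For $k=2$ and $A_1=A_2=A$, we obtain the self-intersection formula $A^2=\{\csm(X)|_A/\csm(A)\}_d$ in every codimension. Here it is not enough that $A$ be smooth as an abstract tropical variety. There are smooth lines in smooth surfaces which violate the formula, see \cite[Section 7.3]{BS} and \cite[Section 2.5]{LRS2}.
\end{remark}

\subsection{The displacement rule for arbitrary cycles}

We write $\mathrm U_{a,m}$ for the uniform matroid of rank $a$ on $m$ elements.

\begin{definition}\label{def:signed}
Let $N$ be a loopless quotient of $M$. A chain $\FF$ of arbitrary subsets is \emph{admissible} if for every block $E_j$, of size $m_j$, the pair of minors $(M^j,N^j)$ is
\[
 (\mathrm U_{m_j,m_j},\mathrm U_{1,m_j})\qquad\text{or}\qquad(\mathrm U_{m_j-1,m_j},\mathrm U_{0,m_j}).
\]
Its \emph{sign} is the product of $(-1)^{m_j-1}$ over the blocks of the second kind. The weighted fan $\Sigma_{M,N}$ has as facets the cones of the admissible chains, weighted by their signs.

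We put $D_M=\Sigma_{M\oplus M,\,M_\Delta}$, where $M_\Delta$ is the quotient of $M\oplus M$ in which $S\sqcup T$ has rank $\rk_M(S\cup T)$.
\end{definition}

\begin{proposition}\label{prop:signed}
The fan $\Sigma_{M,N}$ is balanced. For every tropical cycle $Z\subset\Sigma_M$, the product $\Sigma_N\cdot Z$ in $\Sigma_M$ equals $\Sigma_{M,N}\st Z$.
\end{proposition}

\begin{proof}
Let $U_1,\dots,U_s$ be the level filters of $\rk_M-\rk_N$. It suffices to prove
\[
 \Sigma_{M,N}=g_{U_1}\cdots g_{U_s}\cdot(\R^E/\R\one),
\]
since then both products equal $g_{U_1}\cdots g_{U_s}\cdot Z$ by Proposition \ref{prop:FR} and \ref{I3}.

We apply Proposition \ref{prop:filters} to the free matroid, so that $r(S)=|S|-\rk_M(S)+\rk_N(S)$. For a chain $\FF$ and $S\subset E_j$ we have
\[
 r(F_j\cup S)-r(F_j)=\bigl(|S|-\rk_{M^j}(S)\bigr)+\rk_{N^j}(S).
\]
Both summands are non-negative. The condition $r(F_{j+1})-r(F_j)=1$ therefore leaves two cases.

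In the first case, $M^j$ is free and $N^j$ has rank $1$. Then $B_r(F_j,F_{j+1})$ is isomorphic to the poset of non-empty sets of loops of $N^j$. If there are no loops, it is empty and $\iota=1$. Otherwise it has a greatest element and $\iota=0$.

In the second case, $M^j$ has corank $1$ and $N^j$ has rank $0$. Then $B_r(F_j,F_{j+1})$ is isomorphic to the poset of non-empty independent sets of $M^j$. If $M^j$ has a coloop, its independence complex is a cone and $\iota=0$. Otherwise $M^j=\mathrm U_{m_j-1,m_j}$. The independence complex is then a sphere of dimension $m_j-2$ (empty if $m_j=1$), and $\iota=(-1)^{m_j-1}$.

So the chains of non-zero weight are exactly the admissible ones, and their weights are their signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:displacement}]
By \cite[Remark 4.6 and Section 5]{FR}, we have $A\cdot B=\pi_*(\Sigma_{M_\Delta}\cdot(A*B))$, where the product on the right is taken in $\Sigma_{M\oplus M}$. Apply Proposition \ref{prop:signed}.
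\end{proof}

\begin{remark}
Let $A$ and $B$ be fan cycles of complementary dimension in $\Sigma_M$. Combining Theorem \ref{thm:displacement} with the rule of Fulton and Sturmfels \cite{FS} gives, for a generic vector $v$,
\[
 \deg(A\cdot B)=\sum_{\sigma_\FF\cap(\tau+v)\ne\emptyset}\operatorname{sign}(\FF)\,\omega(\tau)\,[\Gamma:\Gamma_{\sigma_\FF}+\Gamma_\tau].
\]
Here $\FF$ runs through the admissible chains for $(M\oplus M,M_\Delta)$, and $\tau$ runs through the facets of $A*B$, with weights $\omega(\tau)$. The lattice $\Gamma$ is $\Z^{E\sqcup E}/\Z\one$, and $\Gamma_\tau$ is its intersection with the span of $\tau$. Thus every intersection number on a matroid fan is a signed count of transverse intersection points, even when the cycles cannot be moved inside $\Sigma_M$.
\end{remark}

\begin{thebibliography}{BEST23}

\bibitem[AEP22]{AEP} F.~Ardila-Mantilla, C.~Eur and R.~Penaguiao. \emph{The tropical critical points of an affine matroid}. arXiv:2212.08173.

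\bibitem[AK06]{AK} F.~Ardila and C.~Klivans. \emph{The Bergman complex of a matroid and phylogenetic trees}. J. Combin. Theory Ser. B 96 (2006), 38--49.

\bibitem[AR10]{AR} L.~Allermann and J.~Rau. \emph{First steps in tropical intersection theory}. Math. Z. 264 (2010), 633--670.

\bibitem[Ban67]{Ban} T.~Banchoff. \emph{Critical points and curvature for embedded polyhedra}. J. Differential Geom. 1 (1967), 245--256.

\bibitem[BES24]{BES} S.~Backman, C.~Eur and C.~Simpson. \emph{Simplicial generation of Chow rings of matroids}. J. Eur. Math. Soc. 26 (2024). arXiv:1905.07114.

\bibitem[BEST23]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng. \emph{Tautological classes of matroids}. Invent. Math. 233 (2023), 951--1039.

\bibitem[Bj\"o95]{Bjo} A.~Björner. \emph{Topological methods}. Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[BS15]{BS} E.~Brugallé and K.~Shaw. \emph{Obstructions to approximating tropical curves in surfaces via intersection theory}. Canad. J. Math. 67 (2015), 527--572.

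\bibitem[FR13]{FR} G.~François and J.~Rau. \emph{The diagonal of tropical matroid varieties and cycle intersections}. Collect. Math. 64 (2013), 185--210. arXiv:1012.3260.

\bibitem[FS97]{FS} W.~Fulton and B.~Sturmfels. \emph{Intersection theory on toric varieties}. Topology 36 (1997), 335--353.

\bibitem[Ful98]{Ful} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[JY16]{JY} A.~Jensen and J.~Yu. \emph{Stable intersections of tropical varieties}. J. Algebraic Combin. 43 (2016), 101--128.

\bibitem[LRS20]{LRS} L.~López de Medrano, F.~Rincón and K.~Shaw. \emph{Chern-Schwartz-MacPherson cycles of matroids}. Proc. Lond. Math. Soc. 120 (2020), 1--27.

\bibitem[LRS23]{LRS2} L.~López de Medrano, F.~Rincón and K.~Shaw. \emph{Chern classes of tropical manifolds}. arXiv:2309.00229.

\bibitem[Oxl11]{Oxl} J.~Oxley. \emph{Matroid theory}. Second edition, Oxford University Press, 2011.

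\bibitem[Rau16]{RauMod} J.~Rau. \emph{Intersections on tropical moduli spaces}. Rocky Mountain J. Math. 46 (2016), 581--662.

\bibitem[Rau20a]{RauPH} J.~Rau. \emph{The tropical Poincaré-Hopf theorem}. arXiv:2007.11642.

\bibitem[Rau20b]{RauLH} J.~Rau. \emph{On the tropical Lefschetz-Hopf trace formula}. arXiv:2010.07901.

\bibitem[Sha13]{Sha} K.~Shaw. \emph{A tropical intersection product in matroidal fans}. SIAM J. Discrete Math. 27 (2013), 459--491.

\bibitem[Spe08]{Spe} D.~Speyer. \emph{Tropical linear spaces}. SIAM J. Discrete Math. 22 (2008), 1527--1558.

\end{thebibliography}

\end{document}
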